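\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}
\title{Polytopal resolutions and oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The lattice points of a Minkowski sum of simplices generate an ideal whose minimal free resolution is supported on a complex of polytopes. We show that this does not extend to all generalized permutohedra, and that it fails already for matroids of rank three. The matroids representable over a field $K$ all have polytopal minimal resolutions if and only if $K$ can be ordered. The proof rests on a converse to a construction of Novik, Postnikov, and Sturmfels, which recovers an orientation of a matroid from a minimal resolution.
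\end{abstract}

\section{Introduction}

Many of the known minimal resolutions of monomial ideals come from convex geometry. The ideals generated by the lattice points of generalized permutohedra, also called polymatroidal ideals, are the main testing ground. Dochtermann, Joswig, and Sanyal~\cite{DJS} resolved powers of the maximal ideal by regular fine mixed subdivisions. Dochtermann, Fink, and Sanyal extended this to Minkowski sums of simplices, as reported in~\cite{N}, and Nor\'en~\cite{N} removed the regularity assumption. Almousa, Dochtermann, and Smith~\cite{ADS} asked whether the theory extends to all generalized permutohedra, and they singled out the base polytopes of matroids.

Two results support a positive answer for matroids. Goodarzi~\cite{G} and Dochtermann and Mohammadi~\cite{DM} proved that a regular CW-complex always supports the minimal resolution. The construction of Novik, Postnikov, and Sturmfels~\cite{NPS} gives such a complex for every oriented matroid, and its cells are polytopes when the matroid is real. There are monomial ideals without a polytopal minimal resolution~\cite{RW,V,Bu}, but to our knowledge no polymatroidal example was known.

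We show that the answer is negative, and that the obstruction is orientability. If each point of the Fano plane is replaced by $50$ parallel elements, then no complex of polytopes supports the minimal resolution, whether or not the complex subdivides the base polytope. More generally, Theorem~\ref{thm:field} says that all matroids representable over a field have polytopal minimal resolutions exactly when the field can be ordered. So there are counterexamples over $\mathbb{C}$ and over every field of positive characteristic.

The main results are Theorems~\ref{thm:main} and~\ref{thm:three}. The first characterizes the orientable matroids of any rank by the minimal resolutions of their parallel extensions. It asks that cells meet face to face and that the edges with each label form a path. The second shows how to force the condition on paths in rank three. As consequences, it is NP-hard to decide whether a matroid has a minimal resolution whose cells meet face to face, and no finite list of forbidden restrictions describes the matroids with polytopal minimal resolutions.

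The tools we borrow are the homotopy theorem of Maurer~\cite{Ma} and the modular elimination criterion for oriented matroids~\cite{OM}. The passage from betweenness to sides, and from sides to an ordered field, follows classical ordered geometry, in particular the order functions of Sperner~\cite{Sp}.

Section~\ref{sec:cell} collects the facts needed about resolutions and matroids. Section~\ref{sec:straight} introduces straight and unbranched complexes. Section~\ref{sec:main} constructs the orientation and draws the consequences.

\section{Cellular resolutions and matroids}\label{sec:cell}

Polynomial rings and homology are taken over an arbitrary fixed field $\Bbbk$. A cell complex is a finite regular CW-complex, and its cells are closed. Throughout, $M$ is a matroid of rank $r$ on a finite set $E$, with closure operator $\cl$. Unions are often written by juxtaposition, so $Fpa$ means $F\cup\{p,a\}$.

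The base polytope of $M$ is a generalized permutohedron whose lattice points are the indicator vectors of the bases. Its ideal is
\[
I_M=\Big\langle \prod_{e\in B}x_e \;\Big|\; B \text{ is a basis of } M\Big\rangle .
\]
All monomials that occur are squarefree, so we identify them with subsets of $E$.

\begin{definition}
Let $X$ be a cell complex whose vertices are the bases of $M$. The \emph{label} of a cell is the union of its vertices. For $S\subseteq E$, let $X_S$ be the subcomplex of cells with label contained in $S$. The complex $X$ is a \emph{minimal resolution of $M$} if $X_S$ is acyclic for every spanning set $S$, and no cell has the same label as one of its proper faces.
\end{definition}

By Bayer and Sturmfels~\cite{BS}, this says exactly that $X$ supports the minimal free resolution of $I_M$. If $S$ is spanning, then $X_S$ is a minimal resolution of the restriction $M|S$.

\begin{definition}
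A cell complex is \emph{polytopal} if its cells are convex polytopes that meet in common faces. It is \emph{strongly regular} if the intersection of any two cells is empty or a cell.
\end{definition}

Polytopal complexes are strongly regular. All our negative results are proved for strongly regular complexes.

The ideal $I_M$ has a linear resolution~\cite{HT}. Hence a $j$-dimensional cell of a minimal resolution $X$ has a label with $r+j$ elements. In particular, if $U$ is a spanning set with $r+1$ elements, then $X_U$ is a tree. Its vertices are the bases $U\setminus e$, where $e$ runs through the unique circuit in $U$. We write $T(U)$ for this tree with the vertex $U\setminus e$ renamed $e$. A vertex of a tree is \emph{between} two others if it lies on the path joining them.

The following is the construction of~\cite{NPS}, applied to the dual of a generic extension of $M$.

\begin{proposition}\label{prop:nps}
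If $M$ is orientable, then it has a strongly regular minimal resolution in which every $T(U)$ is a path. If $M$ is representable over $\mathbb{R}$, then this resolution can be chosen polytopal.
\end{proposition}
\begin{proof}
Suppose that vectors $v_e\in\mathbb{R}^r$ represent $M$, and choose $\omega\in\mathbb{R}^r$ generically. Cut the affine space $A=\{y\in\mathbb{R}^E\mid \sum y_ev_e=\omega\}$ by the coordinate hyperplanes, and let $X$ be the complex of bounded cells. Every basis is the support of exactly one vertex, and there are no other vertices. The label of a cell is the support of its relative interior points, so proper faces have smaller labels. For spanning $S$, the complex $X_S$ is the bounded complex of the induced arrangement in $A\cap\mathbb{R}^S$, which is contractible~\cite[Theorem~4.5.7]{OM}. If $|S|=r+1$, then $A\cap\mathbb{R}^S$ is a line and $X_S$ is a path.

For an oriented matroid, add an element $\omega$ in general position by a lexicographic extension. Take the bounded complex of the dual oriented matroid, with $\omega$ as the element at infinity. The cited theorem holds for oriented matroids, so the same argument applies. The complex is strongly regular because its face poset is a lower ideal in the lattice of covectors.
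\end{proof}

\begin{example}\label{ex:box}
Represent the uniform matroid $U_{2,4}$ by the vectors $(1,i)$ for $i=1,\ldots,4$, and take $\omega=(0,1)$. The maximal cells are the triangles $(12,13,14)$ and $(14,24,34)$ and the quadrilateral $(13,14,24,23)$. For $i<j<k$, the tree $T(ijk)$ is a path with $j$ in the middle.
\end{example}

Two bases are \emph{neighbors} if they differ by one exchange. They need not be joined by an edge of $X$. The \emph{basis graph} of a matroid joins all pairs of neighbors. It is connected, and Maurer~\cite{Ma} proved the following.

\begin{theorem}\label{thm:maurer}
The basis graph of a matroid becomes simply connected when discs are attached along all its cycles of length three and four.
\end{theorem}

Orientations will be recognized by modular elimination. This is \cite[Theorem~3.6.1]{OM}, stated for cocircuits.

\begin{theorem}\label{thm:modular}
For each hyperplane $H$ of $M$, let $Y_H\in\{0,1,-1\}^E$ be a vector with zero set $H$. Suppose that whenever $H\cap H'$ has rank $r-2$, $\delta=\pm1$, and $Y_H(a)=-\delta Y_{H'}(a)\neq0$, there is a vector $Z=\pm Y_G$ with $Z(a)=0$ and
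\[
Z(b)\in\{0,\;Y_H(b),\;\delta Y_{H'}(b)\}\qquad\text{for all } b\in E .
\]
Then the vectors $\pm Y_H$ are the cocircuits of an orientation of $M$.
\end{theorem}

\section{Straight and unbranched complexes}\label{sec:straight}

This section isolates two features of the complexes that come from arrangements. The first can always be obtained by adding parallel elements and then restricting. It gives each element of the matroid a wall that separates the complex locally.

\begin{definition}
A minimal resolution is \emph{straight} if it is strongly regular and any two neighbors that lie in a common $2$-cell are joined by an edge. It is \emph{unbranched} if every tree $T(U)$ is a path.
\end{definition}

Both properties pass to the subcomplexes $X_S$.

\begin{example}
The complex in Example~\ref{ex:box} is straight and unbranched. Another polytopal minimal resolution of $U_{2,4}$ consists of the triangles $(12,13,14)$ and $(12,23,24)$ and the quadrilateral $(12,13,34,23)$. It is not straight, since the neighbors $13$ and $23$ are opposite in the quadrilateral. Every tree on the $r+1$ bases of $U_{r,r+1}$ is a straight minimal resolution, so straight complexes can branch.
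\end{example}

\begin{definition}
The matroid $M^{(k)}$ is obtained by replacing each element of $M$ with $k$ parallel copies. We put
\[
\nu(M)=\sum_U\binom{c(U)-1}{2},
\]
where $U$ runs through the spanning sets of $M$ with $r+1$ elements and $c(U)$ is the number of bases in $U$.
\end{definition}

Note that $\nu(M)\le\binom r2\binom{|E|}{r+1}$.

\begin{lemma}\label{lemma:straighten}
Let $k>\nu(M)$. If $X$ is a strongly regular minimal resolution of $M^{(k)}$, then there is a set $S$, containing one copy of each element of $M$, such that $X_S$ is a straight minimal resolution of $M$.
\end{lemma}
\begin{proof}
Call a set \emph{transversal} if it contains at most one copy of each element. Call a pair of neighbors \emph{bad} if their union is transversal and they are not joined by an edge. A tree with $c$ vertices has $\binom{c-1}{2}$ pairs of nonadjacent vertices, so there are exactly $\nu(M)k^{r+1}$ bad pairs.

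A bad pair lies in at most one $2$-cell. Indeed, two distinct $2$-cells containing it would intersect in a cell of dimension at most one containing both vertices, and that cell would be an edge joining them.

Let $n=|E|$. There are $k^n$ transversal sets of size $n$, and the label of a given $2$-cell lies in at most $k^{n-r-2}$ of them. So at most $\nu(M)k^{n-1}<k^n$ of these sets $S$ have a $2$-cell of $X_S$ containing a bad pair. Any other $S$ works.
\end{proof}

For the rest of the section, $X$ is a straight minimal resolution of $M$.

\begin{definition}
Let $B$ and $B'$ be neighbors that both contain $p$. Put $\eps_p(B,B')=-1$ if the path from $B$ to $B'$ in the tree $X_{B\cup B'}$ passes through a basis not containing $p$. Otherwise put $\eps_p(B,B')=1$.
\end{definition}

Thus $\eps_p(U\setminus q,U\setminus s)=-1$ exactly when $p$ is between $q$ and $s$ in $T(U)$. The sign is $1$ if $p$ is not in the circuit of $U$.

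\begin{lemma}\label{lemma:wall}
Let $S$ be a set with at most $r+2$ elements, and let $B,B'\subseteq S$ be neighbors containing $p$. Then $\eps_p(B,B')=1$ if and only if $B$ and $B'$ are joined in $X_S$ by a path of bases containing $p$.

Consequently, along a cycle in the basis graph whose bases contain $p$ and lie in $S$, the number of negative signs $\eps_p$ is never exactly one.
\end{lemma}
\begin{proof}
If the sign is $1$, the path in $X_{B\cup B'}$ will do. For the converse, suppose that the sign is $-1$. If $|S|=r+1$, then $X_S$ is a tree and there is no other path. So let $|S|=r+2$, and let $W$ be the tree $X_{S\setminus p}$. A \emph{spoke} is an edge of $X_S$ with exactly one endpoint in $W$.

We first show that a $2$-cell $\sigma$ of $X_S$ that meets $W$ has exactly one edge in $W$ and exactly two spokes. For any $e\in S$, the vertices of $\sigma$ in $X_{S\setminus e}$ are pairwise neighbors. By straightness they are pairwise joined by edges, and $X_{S\setminus e}$ is a tree, so there are at most two of them. Now let $S\setminus\{p,q\}$ be a vertex of $\sigma$ in $W$. Each of the two edges of $\sigma$ at this vertex has label $S\setminus p$ or $S\setminus q$. The labels are different, since otherwise $\sigma$ would have three vertices in one tree. So $\sigma$ has an edge in $W$ and no further vertex in $W$. The claim follows.

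Let $\Gamma$ be the graph whose vertices are the spokes and whose edges are the $2$-cells of $X_S$ that meet $W$. The path from $B$ to $B'$ in $X_{B\cup B'}$ meets $W$ only in the vertex $A=(B\cup B')\setminus p$, and it uses two distinct spokes $u,u'$ at $A$.

Suppose that $B$ and $B'$ are also joined by a path that avoids $W$. The two paths give a $1$-cycle in $X_S$. With all spokes oriented away from $W$, the part of this cycle on the spokes is $\pm(u-u')$. The cycle is a boundary because $X_S$ is acyclic. The part on the spokes of the boundary of a $2$-cell is zero or the difference of its two spokes. Hence $u-u'$ is a boundary in $\Gamma$, and $\Gamma$ contains a simple path $\sigma_1,\ldots,\sigma_m$ from $u$ to $u'$.

The edges $\sigma_i\cap W$ form a closed walk of positive length in $W$, starting at $A$. Since $W$ is a tree, two consecutive edges of this walk are equal. The corresponding distinct $2$-cells then share both an edge of $W$ and a spoke. This contradicts strong regularity.

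For the last statement, if all signs along the cycle but one are positive, then all its bases are joined by paths of bases containing $p$. So the remaining sign is positive too.
\end{proof}

\begin{lemma}\label{lemma:hyper}
The sign $\eps_p(B,B')$ depends only on $p$ and on the hyperplanes $H=\cl(B\setminus p)$ and $H'=\cl(B'\setminus p)$. It is $1$ if $H=H'$.
\end{lemma}
\begin{proof}
If $H=H'$, then $p$ is not in the circuit of $B\cup B'$. Otherwise write $B=Dpq$ and $B'=Dps$, where $D$ is a basis of the flat $L=H\cap H'$, $q\in H\setminus L$, and $s\in H'\setminus L$. Any two such triples $(D,q,s)$ are connected by steps that replace $q$, replace $s$, or exchange one element of $D$.

When $q$ is replaced by $q'$, consider the cycle $Dpq$, $Dpq'$, $Dps$. Its first sign is $1$, so the other two agree by Lemma~\ref{lemma:wall}. The same applies to $s$. When $D$ is replaced by $D'$, consider the cycle $Dpq$, $D'pq$, $D'ps$, $Dps$, which lies in a set of $r+2$ elements. Its first and third signs are $1$, so again the other two agree.
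\end{proof}

We may therefore write $\eps_p(H,H')$ for hyperplanes that miss $p$ and meet in a flat of rank $r-2$.

\begin{lemma}\label{lemma:square}
Suppose that $r=3$ or that $X$ is unbranched. Let $|F|=r-3$, and let $p,a,a',b,b'$ be distinct elements outside $F$. Suppose that
\[
Fpab,\quad Fpab',\quad Fpa'b',\quad Fpa'b
\]
are bases and that $Fpaa'$ and $Fpbb'$ are not. Then the number of negative signs $\eps_p$ along this cycle is zero or two.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:wall} it suffices to show that at most two signs are negative. If $p$ is not in the circuit of $Fpaa'$, then both exchanges of $a$ with $a'$ have sign $1$ and we are done. The same holds for $Fpbb'$.

So assume that both circuits contain $p$. Then $\cl(Faa')=\cl(Fpa)$ and $\cl(Fbb')=\cl(Fpb)$. It follows that $a,a',b,b'$ are all vertices of the tree $T=T(Faa'bb')$. Call one of these four elements $u$ \emph{central} if, for the pair $\{v,v'\}\in\{\{a,a'\},\{b,b'\}\}$ not containing $u$, neither of $v,v'$ is between $u$ and the other in $T$.

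Suppose that $\eps_p(Fpab,Fpab')=-1$, so that $p$ is between $b$ and $b'$ in $T(Fpabb')$. Then $b$ is not between $p$ and $b'$ in that tree. By Lemma~\ref{lemma:hyper},
\[
\eps_b(Fabb',Faa'b)=\eps_b(Fabb',Fpab)=1 .
\]
So $b$ is not between $a'$ and $b'$ in $T$. In the same way, $b'$ is not between $a'$ and $b$. Thus $a'$ is central. By symmetry, each negative sign gives a different central element.

By hypothesis, $T$ is a path or a star with four vertices. Up to the symmetries of the two pairs, the possibilities are as follows.
\[
\begin{array}{l|l}
\text{position in } T & \text{central elements}\\ \hline
\text{in the order } a,a',b,b' & \text{none}\\
\text{in the order } a,b,a',b' & b,\ a'\\
\text{in the order } a,b,b',a' & b,\ b'\\
\text{star with center } a & a,\ a'
\end{array}
\]
In each case at most two elements are central.
\end{proof}

In rank three, branching is prevented by the presence of intersection points.

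\begin{lemma}\label{lemma:star}
Let $M$ be simple of rank three, and let $p,q,s,t$ be points, no three of them collinear. Suppose that the lines $pq$ and $st$ meet in a point $h$ of $M$, and that the lines $ps$ and $qt$ meet in a point $h'$ of $M$. Then $T(pqst)$ is not a star with center $p$.
\end{lemma}
\begin{proof}
Suppose that it is. Then
\[
\eps_p(qs,qt)=\eps_p(qs,st)=\eps_p(qt,st)=-1 .
\]
The points $p,q,h$ are distinct and collinear, and so are $p,s,h'$. Apply Lemma~\ref{lemma:square} with $F=\emptyset$ and $(a,a',b,b')=(q,h,s,h')$. The four bases of the cycle correspond to the lines $qs$, $qh'=qt$, $hh'$, and $hs=st$. Both signs involving $qs$ are negative, so
\[
\eps_p(qt,hh')=\eps_p(st,hh')=1 .
\]
The points $h$ and $h'$ differ from $t$, so $th=st$ and $th'=qt$. Hence the cycle of bases $pth$, $pth'$, $phh'$ has exactly one negative sign. This contradicts Lemma~\ref{lemma:wall}.
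\end{proof}

\section{Orientations from resolutions}\label{sec:main}

When there is no branching, the local signs of the previous section fit together globally.

\begin{lemma}\label{lemma:orient}
A matroid with a straight and unbranched minimal resolution is orientable.
\end{lemma}
\begin{proof}
Matroids of rank at most two are real, so assume $r\ge3$.

\emph{Hyperplanes through a flat.} Fix a flat $L$ of rank $r-2$ with basis $D$. Let $H_1,H_2,H_3$ be distinct hyperplanes containing $L$, and choose $p_i\in H_i\setminus L$. All three $p_i$ are vertices of the path $T(Dp_1p_2p_3)$, and exactly one is between the other two. Hence exactly one of
\[
\eps_{p_1}(H_2,H_3),\qquad \eps_{p_2}(H_1,H_3),\qquad \eps_{p_3}(H_1,H_2)
\]
is negative. The last two signs do not involve $p_1$, so the first does not depend on the choice of $p_1$. We denote it by $[H_1;H_2,H_3]$, and call $H_1$ the \emph{middle} of the triple if it is negative. Every triple has exactly one middle.

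Now take four hyperplanes containing $L$. By Lemma~\ref{lemma:wall}, applied to the bases $Dp_1p_2$, $Dp_1p_3$, $Dp_1p_4$, the hyperplane $H_1$ is not the middle of exactly one of the triples. The same is true for the other hyperplanes. There are four triples, so two hyperplanes, say $H_2$ and $H_3$, are each the middle of two. The triple without $H_2$ has middle $H_3$, and the triple without $H_3$ has middle $H_2$. After exchanging $H_1$ and $H_4$ if necessary, all four middles are those of the linear order $H_1<H_2<H_3<H_4$.

\emph{Sides of an element.} Fix an element $p$ that is not a loop. The bases containing $p$ form the basis graph of $M/p$. We claim that the product of the signs $\eps_p$ along every cycle of this graph is $1$. By Theorem~\ref{thm:maurer}, it is enough to check cycles of length three and four.

The bases of a triangle either lie in a set $U$ with $r+1$ elements or have the form $Dpq_1$, $Dpq_2$, $Dpq_3$. In the first case, $p$ is between zero or two of the three pairs, because $T(U)$ is a path. In the second case, if two of the hyperplanes $\cl(Dq_i)$ coincide, the product is $1$ by Lemma~\ref{lemma:hyper}. If they are distinct, then together with $\cl(Dp)$ they are linearly ordered as above. Again zero or two signs are negative.

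A cycle of length four with a chord splits into triangles. One without a chord has the form $Fpab$, $Fpab'$, $Fpa'b'$, $Fpa'b$. If $Fpaa'$ or $Fpbb'$ is a basis, then that basis is a neighbor of all four, and the cycle splits into triangles. Otherwise Lemma~\ref{lemma:square} applies. This proves the claim.

So there is a function $s_p$ from the bases containing $p$ to $\{1,-1\}$ with $s_p(B)s_p(B')=\eps_p(B,B')$ for all neighbors. The bases of a hyperplane are connected by exchanges, so by Lemma~\ref{lemma:hyper} the value $s_p(B)$ depends only on $H=\cl(B\setminus p)$. Define $Y_H(p)$ to be this value for $p\notin H$, and put $Y_H(p)=0$ for $p\in H$. If $H\cap H'=L$ has rank $r-2$ and $b\notin H\cup H'$, then
\begin{equation}\label{eq:side}
Y_H(b)\,Y_{H'}(b)=[\cl(Lb);H,H'] .
\end{equation}

\emph{Elimination.} Let $H,H',\delta,a$ be as in Theorem~\ref{thm:modular}, and put $L=H\cap H'$ and $G=\cl(La)$. By~\eqref{eq:side} we have $\delta=-[G;H,H']$. Define
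\[
\eta=[H';H,G],\qquad Z=\eta Y_G .
\]
Then $Z$ vanishes on $G$, and in particular at $a$. Let $b\notin G$ and $J=\cl(Lb)$. There are three cases.

If $J=H'$, then $Y_G(b)Y_H(b)=\eta$, so $Z(b)=Y_H(b)$.

If $J=H$, then $Y_G(b)Y_{H'}(b)=[H;G,H']$. This equals $\delta\eta$, because exactly one of $G,H,H'$ is the middle. So $Z(b)=\delta Y_{H'}(b)$.

Otherwise $G,H,H',J$ are distinct, and both $Y_H(b)$ and $\delta Y_{H'}(b)$ are nonzero. If these two differ, there is nothing to prove. If they agree, then $[J;H,H']=-[G;H,H']$. This says that the pair $\{G,J\}$ interlaces the pair $\{H,H'\}$ in the linear order of the four hyperplanes. Only one of the three pairings of four ordered objects interlaces, so $\{J,H'\}$ does not interlace $\{H,G\}$. Thus $[J;H,G]=[H';H,G]=\eta$, and $Z(b)=Y_H(b)$ by~\eqref{eq:side}.

Theorem~\ref{thm:modular} now shows that $M$ is orientable.
\end{proof}

\begin{theorem}\label{thm:main}
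Let $M$ be any matroid and let $k>\nu(M)$. Then $M$ is orientable if and only if $M^{(k)}$ has a strongly regular unbranched minimal resolution.
\end{theorem}
\begin{proof}
If $M$ is orientable, then so is $M^{(k)}$, and Proposition~\ref{prop:nps} applies. The converse follows from Lemmas~\ref{lemma:straighten} and~\ref{lemma:orient}.
\end{proof}

In rank three, no assumption on branching is needed once intersection points are added.

\begin{theorem}\label{thm:three}
Let $M$ and $M^+$ be simple matroids of rank three. Suppose that $M$ is a restriction of $M^+$ and that any two lines of $M$ meet in $M^+$. Let $k>\nu(M^+)$. If $(M^+)^{(k)}$ has a strongly regular minimal resolution, then $M$ is orientable.
\end{theorem}
\begin{proof}
Lemma~\ref{lemma:straighten} gives a straight minimal resolution of $M^+$. Let $U$ be a spanning set of four points of $M$. If $T(U)$ is not a path, then it is a star with four vertices, and no three points of $U$ are collinear. Lemma~\ref{lemma:star}, applied in $M^+$, excludes this. So the induced resolution of $M$ is straight and unbranched, and Lemma~\ref{lemma:orient} applies.
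\end{proof}

\begin{corollary}\label{cor:plane}
Let $M$ be a finite projective plane and let $k>\nu(M)$. Then $M^{(k)}$ has no polytopal minimal resolution, over any field $\Bbbk$.
\end{corollary}
\begin{proof}
Take $M^+=M$ in Theorem~\ref{thm:three}. By the Sylvester--Gallai theorem for pseudolines, a simple orientable matroid of rank three has a line with only two points~\cite[Chapter~6]{OM}. So $M$ is not orientable.
\end{proof}

\begin{example}
The Fano plane $F_7$ has seven sets of four points that contain four bases, and $28$ that contain three. So $\nu(F_7)=7\cdot3+28=49$. The ideal of $F_7^{(50)}$ is
\[
\sum_{\{a,b,c\}\text{ not collinear}}\mathfrak{m}_a\mathfrak{m}_b\mathfrak{m}_c,
\qquad \mathfrak{m}_e=\langle x_{e,1},\ldots,x_{e,50}\rangle .
\]
No complex of polytopes supports its minimal resolution. The base polytope has zero-one vertices, so it is diced and totally sharp and supports a nonminimal resolution~\cite{N}. A regular CW-complex supports the minimal one~\cite{G,DM}. Our proof uses the intersection property only for cells of dimension at most two, so every such complex already fails it there. The degree three is smallest possible among matroids, since matroids of rank two are real.
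\end{example}

To pass from finite planes to arbitrary fields, we need a classical fact about ordered planes. A proof is included for completeness.

\begin{lemma}\label{lemma:field}
If every finite set of points in the projective plane over $K$ is orientable, then $K$ can be ordered.
\end{lemma}
\begin{proof}
The Fano plane is not orientable, so $|K|>2$. By compactness there is an alternating sign function $\chi$ on triples of points, vanishing exactly on collinear triples, which satisfies the three-term Grassmann--Pl\"ucker sign conditions. For distinct collinear points $u,v,v'$ and points $x,y$ off their line, these conditions give
\begin{equation}\label{eq:gp}
\chi(u,v,x)\chi(u,v',y)=\chi(u,v,y)\chi(u,v',x).
\end{equation}

For distinct collinear points $a,b,c,d$ and a point $f$ off their line, put
\[
\sigma(a,b;c,d)=\chi(f,a,c)\chi(f,b,d)\chi(f,a,d)\chi(f,b,c).
\]
By~\eqref{eq:gp}, the product $\chi(f,x,y)\chi(f',x,y)$ is the same for all pairs of distinct points $x,y$ on a line missing $f$ and $f'$. So $\sigma$ does not depend on $f$. By~\eqref{eq:gp} with $u=f$, the right-hand side is unchanged when one of $a,b,c,d$ moves along its line through $f$. So $\sigma$ is invariant under perspectivities, and hence is a function $\sigma(\lambda)$ of the cross ratio $\lambda$. Put $\sigma(1)=1$.

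Both $\sigma$ and the cross ratio satisfy the identities
\[
(a,b;c,d)(a,b;d,e)=(a,b;c,e),\qquad (a,b;c,d)(a,c;d,b)(a,d;b,c)=-1 .
\]
The first shows that $\sigma\colon K^*\to\{1,-1\}$ is a homomorphism, and the second shows that $\sigma(-1)=-1$. The Grassmann--Pl\"ucker condition for $f,a,b,c,d$ says that $\sigma(\lambda)$ and $\sigma(1-\lambda)$ are not both negative.

Suppose that $\sigma(x)=\sigma(y)=1$. Then $x+y\ne0$, and taking $\lambda=x/(x+y)$ gives $\sigma(x+y)=1$. So the kernel of $\sigma$ is the set of positive elements of an ordering of $K$.
\end{proof}

\begin{theorem}\label{thm:field}
For a field $K$ the following are equivalent.
\begin{enumerate}
\item Every matroid representable over $K$ has a polytopal minimal resolution.
\item Every matroid of rank three representable over $K$ has a strongly regular minimal resolution.
\item The field $K$ can be ordered.
\end{enumerate}
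\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2), and let $M$ be a finite spanning set of points in the plane over $K$. Let $M^+$ consist of $M$ and all intersection points of its lines. Every $(M^+)^{(k)}$ is representable over $K$, so $M$ is orientable by Theorem~\ref{thm:three}. Lemma~\ref{lemma:field} gives (3).If $K$ can be ordered, then it lies in a real closed field. By Tarski's transfer principle, every matroid representable over $K$ is then representable over $\mathbb{R}$. Proposition~\ref{prop:nps} gives (1).
\end{proof}

Theorem~\ref{thm:three} also applies to matroids that lie in no coordinatized plane.

\begin{proposition}\label{prop:np}
Let $M$ be simple of rank three. Form $M^+$ by adding, for each pair of disjoint lines of $M$, a new point on those two lines and on no other line with three or more points. Let $k=\nu(M^+)+1$. Then $M$ is orientable if and only if $(M^+)^{(k)}$ has a strongly regular minimal resolution. It is therefore NP-hard to decide whether the ideal of a matroid of rank three has such a resolution.
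\end{proposition}
\begin{proof}
One direction is Theorem~\ref{thm:three}. For the other, represent an orientation of $M$ by an arrangement of pseudolines. Two disjoint lines of $M$ correspond to two vertices that lie on no common pseudoline. Levi's enlargement lemma~\cite[Chapter~6]{OM} provides a new pseudoline through both, and a small perturbation makes it avoid all other vertices. Doing this for each pair in turn shows that $M^+$ is orientable. Hence so is $(M^+)^{(k)}$, and Proposition~\ref{prop:nps} applies.

The size of $(M^+)^{(k)}$ is polynomial in the size of $M$. Deciding orientability in rank three is NP-complete by Richter-Gebert~\cite{RG}.
\end{proof}

Having a polytopal minimal resolution is inherited by restrictions to spanning sets. It cannot be tested on restrictions of bounded size.

\begin{proposition}
For every $m$ there is a matroid of rank three with no polytopal minimal resolution, such that every restriction to at most $m$ elements has one.
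\end{proposition}
\begin{proof}
By Pfister~\cite{P}, for every $j$ there is a field $K_j$ in which $-1$ is a sum of $2^j$ squares but not of fewer. No $K_j$ can be ordered, but every nonprincipal ultraproduct of them can. So a matroid that is representable over infinitely many $K_j$ is representable over $\mathbb{R}$.

There are finitely many matroids with at most $m$ elements. Hence, for large $j$, all those representable over $K_j$ are real, and they have polytopal minimal resolutions by Proposition~\ref{prop:nps}. By Theorem~\ref{thm:field}, some matroid of rank three representable over $K_j$ has none.
\end{proof}

Three questions are left open. We do not know whether the Fano plane itself, without parallel elements, has a polytopal minimal resolution. We do not know whether the word ``unbranched'' can be dropped from Theorem~\ref{thm:main}. Finally, we do not know whether the polymatroid of every real subspace arrangement has a polytopal minimal resolution. That class contains both the real matroids and the Minkowski sums of simplices.

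\end{document}
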